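\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arank}{arank}

\title{Polynomial Decoders of Optimal Degree\\ and a Harnack Inequality for Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the degree that a polynomial map needs in order to correct adversarial errors. For small $\rho$, we construct binary linear codes of rate close to $1$ in which a random polynomial map of degree $O(1+\log k/\log(1/\rho))$ recovers a $k$-bit message from any $\rho$-fraction of errors. No code of any rate does better. The lower bound follows from an inequality comparing the measures of a variety under two product distributions. That inequality also gives the optimal degree for random errors at every noise level.
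\end{abstract}

\section{Introduction}

The random restriction theorem for polynomial maps of Bri\"et and Castro-Silva~\cite{BC} was developed to answer a question about error correction: can a map of low degree recover a message from a corrupted codeword? Over $\F_2$, this asks how much nonlinear computation a decoder needs when parities are free. Together with Buhrman and Neumann, they used the theorem to show that maps of bounded degree fail for every code, with random as well as adversarial errors~\cite{BBCN}. They also showed that constant-depth quantum circuits with parity gates can list decode the Hadamard code.

The classical bound in~\cite{BBCN} is qualitative, and the success probability was conjectured there to be exponentially small in the message length $k$. This was recently proved in~\cite{Exp}. That paper also shows that, for a fixed symmetric channel, degree $\Theta(\log k)$ is necessary and sufficient at every rate below capacity. Its decoders look at $O(\log k)$ received symbols for each message symbol.

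Two questions remain. The first is whether so small a degree can suffice against an \emph{adversary}, who can corrupt any $O(\log k)$ symbols of their choice. Constant-depth decoders are known for codes of polynomial length~\cite{GGHKR}. At constant rate, the best bound on the degree that we know from the literature is $\exp(O(\sqrt{\log k\log\log k}))$, which follows from the locally decodable codes of~\cite{KMRS}. The second question is how the degree depends on the noise, particularly when the error rate approaches $1/2$, as it does in hardness amplification. We answer both up to constant factors.

\subsection{The repetition code}

A simple decoder for random errors already contains the mechanism that we will use.

\begin{proposition}\label{prop:rep}
Suppose each bit is flipped independently with probability $p\in(0,1/3)$. A repetition code for $k$-bit messages can be decoded with probability at least $2/3$ by a polynomial map of degree at most $\max\{1,\,2\log k/\log(1/3p)\}$.
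\end{proposition}

\begin{proof}
The majority of three bits is the quadratic $v_1v_2+v_1v_3+v_2v_3$. If its inputs are independently wrong with probability $t$, it is wrong with probability at most $3t^2$. Repeat each message bit $3^J$ times and take majorities of triples $J$ times over. The degree is $2^J$, and each output is wrong with probability at most $(3p)^{2^J}/3$. Take the least $J\ge0$ with $(3p)^{2^J}\le1/k$ and apply the union bound.
\end{proof}

Each round doubles the degree and squares the error rate. We will keep this rate of exchange against an adversary, while spending almost no redundancy. There is little room for loss: if each round only raised the error rate to the power $1.99$, the final degree would be $(\log k)^{1+\Omega(1)}$.

\subsection{Main results and outline of the paper}

\begin{definition}[Decoders]
A code is a map $E:\F_q^k\to\F_q^n$, and its rate is $k/n$. A decoder of degree $d$ is a random polynomial map $\phi:\F_q^n\to\F_q^k$ of degree at most $d$, chosen independently of the message and of the received word.
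\end{definition}

Randomness is needed in the adversarial model, since a polynomial of degree $d$ over $\F_2$ that is constant on a Hamming ball of radius $d$ is constant everywhere. Our first main result is the following.

\begin{theorem}\label{thm:upper}
For every $\gamma\in(0,1)$ there is a $\rho_0>0$ such that the following holds for all $\rho\in(0,\rho_0]$ and all $k\ge1$. There are a linear code $E:\F_2^k\to\F_2^n$ with $n\le(1+\gamma)k$ and a decoder $\phi$ of degree at most
\[
\max\Big\{1,\ \frac{4\log k}{\log(1/\rho)}\Big\}
\]
such that $\Pr[\phi(y)=x]\ge1-\gamma$ whenever $\dist(y,E(x))\le\rho n$. Moreover, every coordinate of $\phi$ has at most $k^\gamma$ monomials.
\end{theorem}

The decoder is thus a random circuit with one layer of AND gates of logarithmic fan-in, one layer of parity gates, and $O(k^{1+\gamma})$ gates in total. For $\gamma\le1/2$ and large $k$, its degree is within a factor $6$ of the optimum over all codes of all rates; see~\eqref{eq:worst} below.

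The lower bounds come from a general fact about polynomial equations.

\begin{definition}[Varieties and noise]
A degree-$d$ variety is the common zero set in $\F_q^n$ of any number of polynomials of degree at most $d$. For $c\in\F_q^n$ and $\sigma\in(0,1]$, we write $\Nn_{c,\sigma}$ for the distribution obtained from $c$ by replacing each coordinate, independently with probability $\sigma$, by a uniform element of $\F_q$.
\end{definition}

When $q=2$, each bit is flipped with probability $\sigma/2$. Throughout, we set
\[
c_q=\frac{q-1}{\ln q},\qquad\text{so that}\quad c_2<1.45 .
\]

\begin{theorem}[Harnack inequality]\label{thm:harnack}
Let $V\subseteq\F_q^n$ be a nonempty degree-$d$ variety, and let $\mu,\nu$ be product distributions of full support.
\begin{enumerate}
\item If $\mu_i^V$ is the $i$th marginal of $\mu$ conditioned on $V$, then
\[
\sum_{i=1}^n d_{\rm TV}(\mu_i^V,\mu_i)\le c_q\,d\,\ln\frac1{\mu(V)} .
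\]
\item If each function $\ln(\nu_i/\mu_i)$ has oscillation at most $\Delta$, then
\[
\nu(V)\le\mu(V)^{\exp(-c_qd\Delta)} .
\]
\item For all $c\in\F_q^n$ and $0<\sigma\le\sigma'\le1$,
\[
\Nn_{c,\sigma}(V)\le\Nn_{c,\sigma'}(V)^{(\sigma/\sigma')^{c_qd}} .
\]
\end{enumerate}
\end{theorem}

The name refers to the fact that the nonnegative function $\mu\mapsto\ln(1/\mu(V))$ varies by a bounded factor on bounded sets of product measures. The bounds involve neither $n$ nor the number of equations. They also have no multiplicative loss, so they remain useful for large $d$ when the two measures are close.

For a code and a decoder, let $S(\sigma)$ be the probability that $\phi(y)=x$ when $x$ is uniform and $y\sim\Nn_{E(x),\sigma}$.

\begin{corollary}\label{cor:lower}
For every code, every decoder of degree $d$ and all $0<\sigma\le\sigma'\le1$,
\[
S(\sigma)\le S(\sigma')^{(\sigma/\sigma')^{c_qd}} .
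\qquad\text{In particular,}\quad
S(\sigma)\le q^{-k\sigma^{c_qd}} .
\]
\end{corollary}

For fixed $\sigma$, the exponential decay and the resulting bound $d=\Omega(\log k)$ are due to~\cite{Exp}. What we need beyond this is that the factor $\sigma^{c_qd}$ tends to $1$ with $\sigma$. Combining the two theorems gives matching bounds in three standard settings. The Hadamard code is $H(x)=(\langle x,r\rangle)_{r\in\F_2^k}$.

\begin{theorem}[Degree thresholds]\label{thm:thresholds}
Let $q=2$ and $k\ge2$.
\begin{enumerate}
\item \emph{Random errors.} For $\sigma\in(0,1)$, the least degree with which $S(\sigma)\ge1/2$ can be achieved is
\[
\Theta\Big(1+\frac{\log k}{\log(1/\sigma)}\Big),
\]
with absolute implied constants. This order is attained by linear codes of rate $\Omega((1-\sigma)^2)$, which is within a constant factor of capacity.
\item \emph{Unique decoding.} For $\rho\in(0,1/4)$, the least degree with which any $\rho$-fraction of errors can be corrected with probability $1/2$ is $\Theta_\rho(\log k)$. This order is attained by linear codes of rate $\Omega_\rho(1)$.
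\item \emph{List decoding.} There is an absolute constant $c>0$ such that, for large $k$ and $2^{-\sqrt k}\le\delta\le1/8$, the least degree of a decoder that returns $x$ with probability at least $c\delta^2$ from every word within relative distance $1/2-\delta$ of $H(x)$ is $\Theta(\delta^{-1}\log k)$.
\end{enumerate}
\end{theorem}

The third part gives the degree that a classical decoder needs in order to match the constant-depth quantum circuit of~\cite{BBCN}.

Section~\ref{sec:decoders} proves Theorem~\ref{thm:upper}. Section~\ref{sec:varieties}, which is independent of it, proves Theorem~\ref{thm:harnack} and Corollary~\ref{cor:lower}. Section~\ref{sec:thresholds} deduces Theorem~\ref{thm:thresholds}. Section~\ref{sec:discussion} gives consequences for analytic rank, for $\mathrm{AC}^0[\oplus]$ circuits and for codes near capacity, and closes with open problems.

\subsection{Notation}

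We write $\log$ for the binary logarithm and $\dist$ for Hamming distance. The oscillation of a real function is its maximum minus its minimum. The support of a polynomial is the set of points where it is nonzero. The letter $C$ denotes an absolute constant, which may differ between statements.

\section{Decoders}\label{sec:decoders}

Our code is a cascade of error-reducing codes, an idea due to Spielman~\cite{Spi}. His stages reduce the number of errors by a constant factor. Ours nearly square the error rate and have quadratic decoders. Each stage combines the multiplicity codes of Kopparty, Saraf and Yekhanin~\cite{KSY} with an expander, in the spirit of~\cite{KMRS}.

\subsection{Smooth codes and expanding partitions}

We first need a code in which each message bit is a parity of a few well-spread codeword bits. The next lemma is the construction of~\cite{KSY}. We include a proof because we need every block length and a particular choice of parameters.

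\begin{lemma}[Smooth codes]\label{lem:smooth}
Let $D$ be a sufficiently large integer, let $m=\lfloor(\log D)^{1/3}\rfloor$ and let $\kappa=2^{Cm^2}$. There is a linear code that appends at most $2^{-m}D$ check bits to a message $u\in\F_2^D$ and has the following property. For each $i\in[D]$ there is a random set $R_i$ of at most $\kappa$ positions such that
\begin{enumerate}
\item for every $u$, the bits of its codeword in $R_i$ sum to $u_i$;
\item each position belongs to $R_i$ with probability at most $\kappa/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=2^{3m}$ and let $Q\ge s$ be a power of two. Given $f\in\F_Q[z_1,\dots,z_m]$ of degree less than $s(Q-1)$, store at each $a\in\F_Q^m$ the coefficients of $f(a+z)$ of degree less than $s$. There are $B=\binom{s+m-1}{m}\le s^m$ such coefficients. Writing field elements in a basis over $\F_2$ gives a binary linear code of length
\[
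\ell(Q)=Q^mB\log Q .
\]
A nonzero polynomial of degree less than $sQ$ cannot vanish to order $s$ at every point of $\F_Q^m$~\cite{DKSS}. The encoding is therefore injective, and its rate is
\[
\prod_{i=0}^{m-1}\frac{s(Q-1)+i}{Q(s+i)}\ \ge\ \Big(1-\frac1Q\Big)^m\Big(1-\frac ms\Big)^m\ \ge\ 1-\frac{2m^2}{s}.
\]

For large $D$ we have $\ell(s)=2^{O(m^2)}<2D$. Choose the least $Q$ with $\ell(Q)\ge2D$. Then $\ell(Q)\le2^{m+1}\ell(Q/2)<2^{m+2}D$, and so $\log Q=O(m^2)$. The code has dimension at least $D$ and codimension at most $8m^24^{-m}D\le2^{-m}D$.

Next we recover the data at a point $a$ from other points. Fix $T\subseteq\F_Q$ of size $s$, choose $M\in\mathrm{GL}_m(\F_Q)$ uniformly, and consider the directions $b\in M(\{1\}\times T^{m-1})$. The univariate polynomial $f(a+tb)$ has degree less than $s(Q-1)$. By Hermite interpolation, it is a linear function of the data at the points $a+tb$ with $t\ne0$. Its coefficient of $t^j$ is $f_j(b)$, where $f_j$ is the homogeneous part of degree $j$ of $f(a+z)$. For $j<s$, the form $f_j\circ M$ is determined linearly by its values on $\{1\}\times T^{m-1}$. Hence each bit stored at $a$ is a sum of some of the bits stored at the points $a+tb$.

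These points hold at most $\kappa'=s^{m-1}QB\log Q=2^{O(m^2)}$ bits. Each of the $s^{m-1}$ directions is a uniform nonzero vector, so a given point is used with probability at most
\[
s^{m-1}\frac{Q-1}{Q^m-1}\le s^{m-1}Q^{1-m}=\frac{\kappa'}{\ell(Q)}\le\frac{\kappa'}{D}.
\]
Finally, choose an information set for the code. Use $D$ of its positions for the message, and set the others to zero and delete them.
\end{proof}

We use the following theorem of Gabber and Galil~\cite{GG}; see also~\cite[Theorem~8.2]{HLW}. For every $w\ge1$ there are eight permutations of $\Z_w^2$ whose averaging operator $P$ has norm at most $5\sqrt2/8<0.9$ on functions of mean zero. We write $\Pi_h$ for the multiset of the $8^h$ products of $h$ of these permutations. Its averaging operator is $P^h$.

\begin{lemma}[Three partitions]\label{lem:partitions}
For every $\eps\in(0,1/2]$ there is an integer $D\in[\eps^{-1},\eps^{-50}]$ with the following property. If $M$ is a perfect square, then a set $X$ of size $MD$ has three partitions into blocks of size $D$ such that, for any two of them and any real functions $a,a'$ on their blocks,
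\begin{equation}\label{eq:mixing}
\sum_{i\in X}a(\beta(i))\,a'(\beta'(i))\le D\Big(\frac{\|a\|_1\|a'\|_1}{M}+\eps\|a\|_2\|a'\|_2\Big).
\end{equation}
Here $\beta(i)$ and $\beta'(i)$ are the blocks containing $i$, and the norms use counting measure.
\end{lemma}

\begin{proof}
Let $h$ be least with $0.9^h\le\eps$, and put $D=64^h$. For $M=w^2$, take $X=\Z_w^2\times\Pi_h\times\Pi_h$. Partition the triples $(v,\pi,\pi')$ according to the value of $v$, of $\pi(v)$, and of $\pi'(\pi(v))$. The left side of~\eqref{eq:mixing} is then $D\langle a,P^ha'\rangle$ or $D\langle a,P^{2h}a'\rangle$. Splitting each function into its mean and a part of mean zero gives the bound.
\end{proof}

\subsection{Squaring the error rate}

The next lemma is the main step of the construction.

\begin{lemma}[Squaring lemma]\label{lem:square}
Let $\eps>0$ be sufficiently small, let $L=\log(1/\eps)$ and let $N\ge1/\eps$. There are a linear code $G:\F_2^N\to\F_2^{N'}$ with
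\[
N\le N'\le\big(1+C2^{-L^{1/3}}\big)N
\]
and a decoder $\psi$ of degree $2$ such that
\[
\dist(y,G(u))\le\eps N'\quad\Longrightarrow\quad\Exp\dist(\psi(y),u)\le2^{CL^{2/3}}\eps^2N .
\]
Each coordinate of $\psi$ has at most $2^{CL^{2/3}}$ monomials.
\end{lemma}

\begin{proof}
Let $D_1$ be the block size from Lemma~\ref{lem:partitions}. If $N>D_1^2$, put $D=D_1$ and $M=\lceil\sqrt{N/D}\,\rceil^2$. Pad the message with zeros to length $MD\le(1+3\sqrt\eps)N$, and take the three partitions given by that lemma. If $N\le D_1^2$, put $D=N$ and $M=1$, and take three copies of the partition with a single block.

In both cases~\eqref{eq:mixing} holds, $N\le MD$, and $\eps^{-1}\le D\le\eps^{-100}$. The parameters of Lemma~\ref{lem:smooth} therefore satisfy $m\ge L^{1/3}-1$ and $\kappa=2^{O(L^{2/3})}$.

The codeword $G(u)$ consists of the padded message together with the check bits of every block of every partition. Its length is at most $(1+3\cdot2^{-m})MD$. This gives the stated bound on $N'$, and in particular $N'\le2N$.

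To decode position $i$, each of the three blocks containing $i$ independently samples its set $R_i$ and sums the received bits in that set. Call these three linear forms $v_1,v_2,v_3$, and put
\[
\psi_i=v_1v_2+v_1v_3+v_2v_3 .
\]
This quadratic has at most $3\kappa^2$ monomials.

Fix $u$ and $y$ with $\dist(y,G(u))\le\eps N'$. For a block $\beta$, let $e_\beta$ count the errors among its message bits and its check bits. A vote from $\beta$ is wrong only if its set contains an error, which has probability at most
\[
a(\beta)=\min\{1,\kappa e_\beta/D\}.
\]
Within one partition the $e_\beta$ sum to at most $2\eps N$, so
\[
\|a\|_2^2\le\|a\|_1\le2\kappa\eps N/D .
\]
An output is wrong only if two of its votes are wrong. By independence and~\eqref{eq:mixing}, applied to the three pairs of partitions,
\[
\Exp\dist(\psi(y),u)\le3D\Big(\frac{4\kappa^2\eps^2N^2}{D^2M}+\frac{2\kappa\eps^2N}{D}\Big)\le18\kappa^2\eps^2N .\qedhere
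\]
\end{proof}

\subsection{The Decoding Theorem}

The block size in Lemma~\ref{lem:square} is polynomial in $1/\eps$, whatever the message length. This makes the losses summable when the lemma is iterated.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Define
\[
L_0=\log(1/\rho),\qquad L_{j+1}=2L_j-L_j^{3/4},\qquad\eps_j=2^{-L_j}.
\]
By choosing $\rho_0$ small, we may assume that $L_0$ is large in terms of $\gamma$. Then $L_j\ge(3/2)^jL_0$, so $\sum_jL_j^{-1/4}\le1$. Since $L_j=2^jL_0\prod_{i<j}(1-\tfrac12L_i^{-1/4})$, it follows that
\begin{equation}\label{eq:growth}
2^{j-1}L_0\le L_j\le2^jL_0 .
\end{equation}

Let $J$ be least with $\eps_J<1/k$. If $J=0$, then $\rho k<1$ and the identity code works. Otherwise $L_{J-1}\le\log k$, and~\eqref{eq:growth} gives
\begin{equation}\label{eq:degree}
2^J\le\frac{4\log k}{L_0}.
\end{equation}

Put $N_J=k$. For $j=J-1,\dots,0$ in turn, apply Lemma~\ref{lem:square} with parameter $\eps_j$ to obtain a code $G_j:\F_2^{N_{j+1}}\to\F_2^{N_j}$ and a decoder $\psi_j$. The lemma applies because $N_{j+1}\ge k\ge1/\eps_j$. With the $\psi_j$ independent, set
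\[
E=G_0\circ\cdots\circ G_{J-1},\qquad\phi=\psi_{J-1}\circ\cdots\circ\psi_0 .
\]
The degree of $\phi$ is at most $2^J$, as required. The length of $E$ is
\[
n=N_0\le k\prod_{j\ge0}\big(1+C2^{-L_j^{1/3}}\big)\le(1+\gamma)k .
\]

Write $u_J=x$ and $u_j=G_j(u_{j+1})$. The received word is within distance $\eps_0N_0$ of $u_0$. Suppose the input to $\psi_j$ is within distance $\eps_jN_j$ of $u_j$. By Markov's inequality, its output is within distance $\eps_{j+1}N_{j+1}$ of $u_{j+1}$, except with probability at most
\[
2^{CL_j^{2/3}}\eps_j^2/\eps_{j+1}=2^{CL_j^{2/3}-L_j^{3/4}} .
\]
These probabilities sum to at most $\gamma$ when $L_0$ is large. If no stage fails, the final output has at most $\eps_Jk<1$ errors, and so equals $x$.

Finally, let $T_j\ge1$ bound the number of monomials in a coordinate after $j$ stages. We can take $T_0=1$ and $T_{j+1}=2^{CL_j^{2/3}}T_j^2$. By~\eqref{eq:growth} and~\eqref{eq:degree},
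\[
\log T_J\le C\sum_{j<J}2^{J-1-j}(2^jL_0)^{2/3}\le10\,C\,L_0^{-1/3}\log k\le\gamma\log k .\qedhere
\]
\end{proof}

\section{Varieties}\label{sec:varieties}

We prove Theorem~\ref{thm:harnack} in three steps. We first treat the support of one polynomial on a grid. Random restrictions then extend the estimate to biased measures. A tensor power argument finally replaces supports by varieties.

\subsection{The support of a polynomial}

The first lemma says that the support of a polynomial of low degree is nearly balanced, however small it is. Over $\F_2$, an estimate of this kind for the mean Hamming weight of the support appears in work of Potapov~\cite[Theorem~3]{Pot}. It is related to the level-one Fourier bounds of~\cite{CHLT,BIJLSV}, and the underlying degree counting goes back to Smolensky~\cite{Smo}.

\begin{lemma}\label{lem:grid}
Let $S_1,\dots,S_n$ be subsets of a field, each of size $s\ge2$. Let $A$ be the support in $S_1\times\cdots\times S_n$ of a polynomial $f$ of degree at most $D$. If each $g_i:S_i\to\mathbb R$ has mean zero and oscillation at most $1$, then
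\[
\Big|\sum_{x\in A}\sum_{i=1}^ng_i(x_i)\Big|\le\frac Ds\,|A| .
\]
\end{lemma}

\begin{proof}
Assume $A$ is nonempty. Order each $S_i$ arbitrarily, number its elements $0,\dots,s-1$ in that order, and let $|x|$ be the sum of the numbers assigned to the coordinates of $x$. We claim that
\begin{equation}\label{eq:mean}
\Exp_{x\in A}|x|\ge\frac{(s-1)n-D}{2}.
\end{equation}

For points $a,x$ of the grid, define
\[
N_a(z)=\prod_{i}\prod_{t\in S_i,\ t<a_i}(z_i-t),\qquad
w(x)=\prod_i\prod_{t\in S_i\setminus\{x_i\}}(x_i-t)^{-1}.
\]
The polynomial $N_a$ has degree $|a|$, and $N_a(x)\ne0$ exactly when $x_i\ge a_i$ for all $i$. So the matrix $(N_a(x))_{a,x\in A}$ is triangular in lexicographic order, with nonzero diagonal. Since $wf$ does not vanish on $A$, the matrix
\[
\Gamma_{a,b}=\sum_{x\in A}w(x)f(x)N_a(x)N_b(x)\qquad(a,b\in A)
\]
is invertible. Hence there is a permutation $\pi$ of $A$ with $\Gamma_{a,\pi(a)}\ne0$ for all $a$.

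The sum defining $\Gamma_{a,b}$ can be extended over the whole grid, as $f$ vanishes outside $A$. By Lagrange interpolation, the sum over the grid of $w$ times a monomial is zero whenever some exponent is less than $s-1$. This covers every monomial of degree less than $(s-1)n$. Therefore $D+|a|+|\pi(a)|\ge(s-1)n$ for all $a\in A$, and averaging gives~\eqref{eq:mean}.

Now let $x$ be uniform on $A$. Let $H_i$ be the set of values that $x_i$ takes with probability greater than $1/s$. Then $\theta_i=\Pr[x_i\in H_i]-|H_i|/s$ is the total variation distance of $x_i$ from uniform. Order $S_i$ by listing $H_i$ first and its complement second, each in uniformly random order. The expected number assigned to $x_i$ is $(s-1)/2-\theta_is/2$. Averaging~\eqref{eq:mean} over these orders gives $\sum_i\theta_i\le D/s$. This proves the lemma, since $|\Exp g_i(x_i)|\le\theta_i$.
\end{proof}

Let $\mu$ be a distribution on $\F_q^n$ and let $g$ be a real function of mean zero under $\mu$. We say that $g$ is \emph{$\mu$-controlled} if, for all $N$ and $D$, the support $A$ of every polynomial of degree at most $D$ on $(\F_q^n)^N$ satisfies
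\begin{equation}\label{eq:control}
\Big|\Exp_{\mu^N}\big[(g(x^1)+\cdots+g(x^N))\,\one_A\big]\Big|\le D\,\mu^N(A).
\end{equation}

\begin{lemma}[Random restrictions]\label{lem:control}
The function $g$ is $\mu$-controlled in each of the following cases.
\begin{enumerate}
\item $\mu$ is a product distribution and $g(x)=\sum_ig_i(x_i)$, where each $g_i$ has mean zero under $\mu_i$ and oscillation at most $1$.
\item $\mu=\Nn_{c,\sigma}$ and $g(x)=\sigma\,\partial_\sigma\ln\Nn_{c,\sigma}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both classes of pairs $(\mu,g)$ are closed under taking $N$ independent copies, so it suffices to treat $N=1$.

For (1), sample $a,b\sim\mu$ independently. For each $i$, assign $a_i,b_i$ to $x_i,x_i'$ in random order. Then $x$ and $x'$ are independent with law $\mu$. Given $a$ and $b$, the point $x$ is uniform on a grid with sides of size $2$, once we freeze the coordinates where $a_i=b_i$. The conditional mean of $g(x)$ is $(g(x)+g(x'))/2$. Applying Lemma~\ref{lem:grid} on this grid and averaging gives
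\[
\Big|\Exp\Big[\frac{g(x)-g(x')}{2}\,\one_A(x)\Big]\Big|\le\frac D2\,\mu(A).
\]
The term containing $g(x')$ vanishes by independence, which proves (1).

For (2), let $I$ be the set of resampled coordinates. Given $I$, the point $x$ is uniform on a copy of $\F_q^I$. Apply Lemma~\ref{lem:grid} with $s=q$ to the functions $1/q-\one[x_i=c_i]$, multiply by $q$, and average over $I$. This gives
\[
\Big|\Exp\Big[\one_A(x)\sum_i\one[i\in I]\big(1-q\one[x_i=c_i]\big)\Big]\Big|\le D\mu(A).
\]
Given $x$, the $i$th summand has expectation $1$ if $x_i\ne c_i$, and expectation
\[
-\frac{\sigma(1-1/q)}{1-\sigma+\sigma/q}
\]
if $x_i=c_i$. These are the values of $\sigma\partial_\sigma\ln(\sigma/q)$ and $\sigma\partial_\sigma\ln(1-\sigma+\sigma/q)$, respectively. So the sum has conditional expectation $g(x)$.
\end{proof}

\subsection{From supports to varieties}

The indicator function of a variety can have very high degree. We approximate it using random linear combinations of the equations, as in~\cite{Raz,CT}, and remove the error by taking powers.

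\begin{lemma}\label{lem:power}
If $g$ is $\mu$-controlled and $V$ is a degree-$d$ variety with $\mu(V)>0$, then
\[
\big|\Exp_\mu[g\mid V]\big|\le c_q\,d\,\ln\frac1{\mu(V)} .
\]
\end{lemma}

\begin{proof}
Write $\mu(V)=v=q^{-r}$. The set $V^N$ is a degree-$d$ variety. Let $f_1,\dots,f_m$ be independent uniformly random linear combinations of its equations, and let $A$ be the support of $\prod_j(1-f_j^{q-1})$. This polynomial has degree at most $(q-1)dm$. Each point of $V^N$ lies in $A$, and each other point lies in $A$ with probability $q^{-m}$. Thus
\[
\Exp\one_A=q^{-m}+(1-q^{-m})\one_{V^N}.
\]
Average~\eqref{eq:control} over the choice of $A$. Since $g$ has mean zero, the constant term contributes nothing on the left, and we obtain
\[
(1-q^{-m})\,Nv^N\,\big|\Exp_\mu[g\mid V]\big|\le(q-1)dm\,(q^{-m}+v^N).
\]
Fix $\eta>0$, take $m=\lceil(r+\eta)N\rceil$, divide by $Nv^N$ and let $N\to\infty$. This gives $|\Exp_\mu[g\mid V]|\le(q-1)d(r+\eta)$. Now let $\eta\to0$.
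\end{proof}

\subsection{The Harnack Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
For (1), let $H_i=\{t:\mu_i^V(t)>\mu_i(t)\}$. Apply Lemmas~\ref{lem:control} and~\ref{lem:power} with $g_i=\one_{H_i}-\mu_i(H_i)$.

For (2), we may assume $\Delta>0$. For $t\in[0,1]$, let $\mu_t$ be the product distribution whose marginals are proportional to $\mu_i^{1-t}\nu_i^t$, and put $F(t)=-\ln\mu_t(V)$. The function $g=\partial_t\ln\mu_t$ is a sum of mean-zero functions of single coordinates, each of oscillation at most $\Delta$. Hence $g/\Delta$ is $\mu_t$-controlled, and
\[
|F'(t)|=\big|\Exp_{\mu_t}[g\mid V]\big|\le c_qd\Delta\,F(t).
\]
Integrating gives $F(1)\ge e^{-c_qd\Delta}F(0)$, which is the claim.

For (3), put $F(\sigma)=-\ln\Nn_{c,\sigma}(V)$. In the same way, the second case of Lemma~\ref{lem:control} gives $|\sigma F'(\sigma)|\le c_qd\,F(\sigma)$. Hence $F(\sigma)\ge(\sigma/\sigma')^{c_qd}F(\sigma')$.
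\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Put $\alpha=(\sigma/\sigma')^{c_qd}\le1$. For each message $x$ and each value of $\phi$, the fibre $V=\phi^{-1}(x)$ is a degree-$d$ variety. So $\Nn_{E(x),\sigma}(V)\le\Nn_{E(x),\sigma'}(V)^\alpha$. Averaging over $x$ and $\phi$ and using the concavity of $t\mapsto t^\alpha$ gives the first inequality. For the second, take $\sigma'=1$. The received word is then independent of the message, so $S(1)=q^{-k}$.
\end{proof}

\section{Degree thresholds}\label{sec:thresholds}

We first record the lower bound for adversarial errors. Suppose a binary decoder of degree $d$ corrects any $\rho$-fraction of errors with probability at least $1/2$. Noise with $\sigma=\rho$ flips at most $\rho n$ bits with probability at least $1/2$, by Markov's inequality. So $S(\rho)\ge1/4$. Corollary~\ref{cor:lower} now gives $k\rho^{c_2d}\le2$, that is,
\begin{equation}\label{eq:worst}
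d\ \ge\ \ln2\cdot\frac{\log(k/2)}{\log(1/\rho)} .
\end{equation}
Since $4/\ln2<6$, this justifies the comparison made after Theorem~\ref{thm:upper}.

For the upper bounds, fix a value $\rho_0\le1/5$ that works in Theorem~\ref{thm:upper} with $\gamma=1/10$. Let $E_0:\F_2^k\to\F_2^N$ be the code given for $\rho=\rho_0$. Its decoder has degree $O(\log k)$. By Markov's inequality, it succeeds with probability at least $0.81$ on any independent random estimate of $E_0(x)$ in which each bit is wrong with probability at most $\rho_0/10$.

We also use a theorem of Alman and Williams~\cite{AW}: there is a random polynomial over $\F_2$ of degree $O(\sqrt{b\log(1/\eta)})$ that equals the majority of $b$ bits, on each input, with probability at least $1-\eta$. We always take $\eta=\rho_0/20$.

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}]
(1) If $S(\sigma)\ge1/2$, then $d\ge1$, and Corollary~\ref{cor:lower} gives $k\sigma^{c_2d}\le1$. This is the lower bound.

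If $\sigma\le\rho_0/5$, apply Theorem~\ref{thm:upper} with $\rho=5\sigma$. More than $\rho n$ bits are flipped with probability at most $1/10$, and $\log(1/\rho)\ge\frac12\log(1/\sigma)$.

Otherwise put $\tau=1-\sigma$, so that $\log(1/\sigma)=\Theta(\tau)$. Repeat each bit of $E_0(x)$ an odd number $b=O(\tau^{-2})$ of times, with $b$ large enough that the majority of the received copies is wrong with probability at most $\rho_0/20$. Compute these majorities by random polynomials of degree $O(1/\tau)$, and then decode $E_0$. The total degree is $O(\tau^{-1}\log k)$ and the rate is $\Omega(\tau^2)$.

\medskip
(2) The lower bound follows from~\eqref{eq:worst} and $d\ge1$. For the upper bound we use distance amplification~\cite{ABNNR} with soft decisions~\cite{For}. Put $\eta=1/4-\rho$, and choose $h=O_\rho(1)$ so that $\lambda=0.9^h$ satisfies $4\lambda^2\le\rho_0\eta^2$. Pad $E_0(x)$ with zeros to a word $u$ indexed by $\Z_w^2$, where $w^2\le4N$. At each $v\in\Z_w^2$, store the Hadamard encoding of $(u_{\pi^{-1}(v)})_{\pi\in\Pi_h}$. This is a linear code of rate $\Omega_\rho(1)$.

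Let $e(v)$ be the fraction of errors in the block at $v$, so that $e$ has mean at most $\rho$. For a position $i$ and a bit $t$, define the cost of $t$ to be the average over $\pi\in\Pi_h$ of the relative distance from the received block at $\pi(i)$ to the nearest Hadamard codeword whose message has $\pi$-coordinate $t$. The correct bit has cost at most $(P^he)(i)$. The other bit has cost at least $1/2-(P^he)(i)$. Choosing the cheaper bit is therefore correct whenever $(P^he)(i)<1/4$.

The function $P^he$ has mean at most $\rho$ and variance at most $\lambda^2$. By Chebyshev's inequality, at most $w^2\lambda^2/\eta^2\le\rho_0N$ decisions are wrong. Each decision depends on $O_\rho(1)$ bits, and so has degree $O_\rho(1)$. Decoding $E_0$ then recovers $x$ with probability at least $9/10$.

\medskip
(3) For the upper bound we combine $E_0$ with the Goldreich--Levin sampling method~\cite{GL}. Write $E_0(x)_i=\langle x,a_i\rangle$, and choose the least $t$ with $b=2^t-1\ge5/(\rho_0\delta^2)$. Sample uniform vectors $r_1,\dots,r_t\in\F_2^k$ and uniform bits $g_1,\dots,g_t$. For each nonempty $T\subseteq[t]$, form the vote
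\[
y\Big(a_i+\sum_{j\in T}r_j\Big)+\sum_{j\in T}g_j ,
\]
which is an affine function of $y$.

With probability $2^{-t}=\Omega(\delta^2)$, independently of the $r_j$, we have $g_j=\langle x,r_j\rangle$ for all $j$. Given this, the $b$ votes are pairwise independent, and each equals $E_0(x)_i$ with probability at least $1/2+\delta$. Their majority is wrong with probability at most $1/(4b\delta^2)\le\rho_0/20$. Compute the majorities by random polynomials of degree $O(1/\delta)$, and then decode $E_0$. This succeeds with probability at least $0.81\cdot2^{-t}\ge c\delta^2$, for a suitable $c$.

For the lower bound, take $\sigma=1-4\delta$. Since $n\delta^2\ge1$, Chebyshev's inequality shows that at most $(1/2-\delta)n$ bits are flipped with probability at least $1/2$. Thus $S(\sigma)\ge c\delta^2/2$, and Corollary~\ref{cor:lower} gives $k\sigma^{c_2d}=O(\sqrt k)$. As $\ln(1/\sigma)=O(\delta)$, it follows that $d=\Omega(\delta^{-1}\log k)$.
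\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The random restriction theorem was used in~\cite{BBCN} to show that maps of high analytic rank stay equidistributed under biased inputs. Recall that $q^{-\arank_d(\phi)}$ is the largest probability with which $\phi$ agrees with a map of degree less than $d$ on a uniform input. Applying Theorem~\ref{thm:harnack} to the variety $\{\phi=\psi\}$ gives that conclusion directly, in every characteristic:
\[
\Pr_{y\sim\Nn_{c,\sigma}}[\phi(y)=\psi(y)]\le q^{-\sigma^{c_qd}\arank_d(\phi)}
\qquad\text{whenever }\deg\phi\le d,\ \deg\psi<d .
\]

The exponents here are of the right order. If $V\subseteq\F_2^n$ is defined by the vanishing of disjoint monomials of degree $d$, then
\[
\frac{\ln\Nn_{0,\sigma}(V)}{\ln\Nn_{0,1}(V)}=\frac{\ln(1-(\sigma/2)^d)}{\ln(1-2^{-d})}\le\sigma^d .
\]
So $c_2$ cannot be replaced by a constant less than $1$ in Theorem~\ref{thm:harnack}(3). Part (1) of that theorem may be compared with Traxler's bound on the total influence of a CNF in terms of its width and density~\cite{Tra}.

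Because our bounds are useful for growing degree, they also apply to circuits with unbounded fan-in.

\begin{corollary}
Consider a circuit of size $s$ and depth $h$ with negations and with AND, OR and parity gates of unbounded fan-in. For every binary code and every $\tau\in(0,1)$, it recovers a uniform message from noise $\sigma=1-\tau$ with probability at most
\[
2^{\,1-k\,(1-c_2\tau\lceil\log2s\rceil^h)} .
\]
\end{corollary}

\begin{proof}
By Razborov's approximation~\cite{Raz}, there is a random polynomial map of degree $d=\lceil\log2s\rceil^h$ that agrees with all outputs of the circuit, on each input, with probability at least $1/2$. The circuit therefore succeeds with probability at most twice that of this decoder. Now use Corollary~\ref{cor:lower} and $(1-\tau)^{c_2d}\ge1-c_2d\tau$.
\end{proof}

When $\tau(\log s)^h\to0$, such a circuit does no better than guessing, to first order in the exponent. For the Hadamard code with $\tau=2^{-\sqrt{\log n}}$, polynomial-size $\mathrm{AC}^0[\oplus]$ circuits succeed with probability at most $n^{-1+o(1)}$. The quantum circuits of~\cite{BBCN} succeed with probability $\Omega(\tau^2)=n^{-o(1)}$. The corresponding separation in~\cite{BBCN} rules out constant classical success probability for worst-case list decoding.

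Comparing two nearby noise levels shows that approaching capacity also costs degree. Let $H_2$ be the binary entropy function.

\begin{corollary}\label{cor:gap}
Fix $p\in(0,1/2)$, let $\eps>0$ be small in terms of $p$, and suppose $\eps^2n\ge1$. If a binary code of length $n$ and rate at least $1-H_2(p)-\eps$ has a decoder of degree $d$ with $S(2p)\ge1/2$, then $d=\Omega_p(\eps^{-1}\ln(\eps^2n))$.
\end{corollary}

\begin{proof}
Put $\Lambda=\log((1-p)/p)$. Choose $p'=p+O_p(\eps)$, less than $1/2$, with $H_2(p')\ge H_2(p)+(\Lambda+2)\eps$. At flip probability $p'$, fewer than $(p'-\eps)n$ errors occur with probability at most $e^{-2\eps^2n}$. Every other error pattern has probability at most $2^{-n(H_2(p')-\eps\Lambda)}$. Each received word is decoded to a single message, so
\[
S(2p')\le e^{-2\eps^2n}+2^{n-k}\,2^{-n(H_2(p')-\eps\Lambda)}\le e^{-2\eps^2n}+2^{-\eps n}\le e^{-\eps^2n}.
\]
Corollary~\ref{cor:lower} now gives $(p'/p)^{c_2d}\ge\eps^2n$. Taking logarithms finishes the proof.
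\end{proof}

Three questions remain open. First, Theorem~\ref{thm:thresholds} reaches constant rate for adversarial errors only below radius $1/4$, and its list decoder is for a code of exponential length. We do not know whether codes of constant rate can be list decoded up to radius $1/2-\delta$ in degree $O_\delta(\log k)$.

Second, decoding short blocks separately achieves gap $\eps$ to capacity in degree $O_p(\eps^{-2}\log k)$, while Corollary~\ref{cor:gap} gives a lower bound of order $\eps^{-1}\log k$ for long codes. The correct power of $\eps$ is unknown.

Third, we do not know whether Theorem~\ref{thm:harnack}(3) holds over $\F_2$ with the constant $1$ in place of $c_2$, which would match the example of disjoint monomials.

\begin{thebibliography}{99}
\bibitem{AW} J. Alman and R. Williams, Probabilistic polynomials and Hamming nearest neighbors, FOCS 2015.
\bibitem{ABNNR} N. Alon, J. Bruck, J. Naor, M. Naor and R. Roth, Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs, \emph{IEEE Trans. Inform. Theory} 38 (1992).
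\bibitem{BIJLSV} J. B{\l}asiok, P. Ivanov, Y. Jin, C. H. Lee, R. Servedio and E. Viola, Fourier growth of structured $\F_2$-polynomials and applications, arXiv:2107.10797.
\bibitem{BBCN} J. Bri\"et, H. Buhrman, D. Castro-Silva and N. Neumann, Noisy decoding by shallow circuits with parities: classical and quantum, ITCS 2024; arXiv:2302.02870.
\bibitem{BC} J. Bri\"et and D. Castro-Silva, Random restrictions of high-rank tensors and polynomial maps, \emph{Discrete Analysis} 2024:9.
\bibitem{CHLT} E. Chattopadhyay, P. Hatami, S. Lovett and A. Tal, Pseudorandom generators from the second Fourier level and applications to AC0 with parity gates, ITCS 2019.
\bibitem{CT} G. Cohen and A. Tal, Two structural results for low degree polynomials and applications, arXiv:1404.0654.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, \emph{SIAM J. Comput.} 42 (2013).
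\bibitem{Exp} \emph{Exponential decay of block success for polynomial decoders over finite fields}, preprint, arXiv:2612.37062.
\bibitem{For} G. D. Forney, Generalized minimum distance decoding, \emph{IEEE Trans. Inform. Theory} 12 (1966).
\bibitem{GG} O. Gabber and Z. Galil, Explicit constructions of linear-sized superconcentrators, \emph{J. Comput. System Sci.} 22 (1981).
\bibitem{GL} O. Goldreich and L. Levin, A hard-core predicate for all one-way functions, STOC 1989.
\bibitem{GGHKR} S. Goldwasser, D. Gutfreund, A. Healy, T. Kaufman and G. Rothblum, Verifying and decoding in constant depth, STOC 2007.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006).
\bibitem{KMRS} S. Kopparty, O. Meir, N. Ron-Zewi and S. Saraf, High-rate locally correctable and locally testable codes with sub-polynomial query complexity, \emph{J. ACM} 64 (2017).
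\bibitem{KSY} S. Kopparty, S. Saraf and S. Yekhanin, High-rate codes with sublinear-time decoding, \emph{J. ACM} 61 (2014).
\bibitem{Pot} V. N. Potapov, On the Fourier entropy-influence conjecture for Boolean plateaued functions, arXiv:2609.21563.
\bibitem{Raz} A. Razborov, Lower bounds on the size of bounded depth circuits over a complete basis with logical addition, \emph{Math. Notes} 41 (1987).
\bibitem{Smo} R. Smolensky, On representations by low-degree polynomials, FOCS 1993.
\bibitem{Spi} D. Spielman, Linear-time encodable and decodable error-correcting codes, \emph{IEEE Trans. Inform. Theory} 42 (1996).
\bibitem{Tra} P. Traxler, Variable influences in conjunctive normal forms, SAT 2009.
\end{thebibliography}

\end{document}
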